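\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\Ms}{\mathbb{M}_{\mathrm{sym}}}
\newcommand{\MD}{\mathbb{M}_{\mathrm{D}}}
\newcommand{\Mb}{\mathrm{M}_{\mathrm{b}}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Hm}{H^{\mathrm{m}}}
\newcommand{\Am}{A_{\mathrm{m}}}
\newcommand{\GD}{\Gamma_{\mathrm{Dir}}}
\newcommand{\GN}{\Gamma_{\mathrm{Neu}}}
\newcommand{\VH}{\mathbf{V}_{\mathrm{H}}}
\newcommand{\VP}{\mathbf{V}_{\mathrm{PP}}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmn}{\mathrm{n}}
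\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Mred}{\mathcal{M}_{\mathrm{red}}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\sfz}{\mathsf{z}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfy}{\mathsf{y}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\weaksto}{\overset{*}{\rightharpoonup}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Singular limits for damage and plasticity: a direct proof]{A direct proof of the singular limits\\ of a coupled elasto-plastic damage system}
\author{Claude}
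\date{Autonomous unpublished manuscript}

\begin{abstract}
Crismale, Lazzaroni, and Rossi proved that the Balanced Viscosity solutions of an elasto-plastic damage model with hardening converge, as the hardening vanishes, to solutions of the perfectly plastic model in the sense of Crismale and Rossi. They also proved that, after an initial transient, the latter are solutions in the sense of Crismale and Lazzaroni. We give short proofs of both results. The first follows from Jensen's inequality on small intervals, for single-rate and multi-rate solutions at once. The second follows from the monotonicity of one quadratic quantity. No result on Balanced Viscosity solutions is used.
\end{abstract}

\maketitle

\section{Introduction}

A rate-independent system with a nonconvex energy may jump, and its behavior at jumps is usually selected by adding a viscosity and letting it vanish. This leads to Balanced Viscosity ($\BV$) solutions \cite{EM,MRS09,MRS16}. When the approximation contains several small parameters, one has to ask whether the order of the limits matters. Crismale, Lazzaroni, and Rossi \cite{CLR} answered this question for the model of damage and plasticity introduced in \cite{AMV}. The purpose of this paper is to prove their main theorems in a simpler way.

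\subsection*{The model}
The unknowns are the displacement $u+w$, where $w$ is the Dirichlet datum, the damage variable $z$, and the plastic strain $p$. With $e=\rmE(u+w)-p$ and $\sigma=\bbC(z)e$, they formally solve in $\Omega\times(0,T)$
\begin{equation}\label{system}
\begin{gathered}
-\operatorname{div}\sigma=f,\qquad \partial_\pi H(z,\dot p)+\mu p\ni\sigma_{\rmD},\\
\partial \mathrm{R}(\dot z)+\Am z+W'(z)\ni-\tfrac12\bbC'(z)e:e,
\end{gathered}
\end{equation}
with $u=0$ on $\GD$, $\sigma\rmn=g$ on $\GN$, and natural boundary conditions for $z$. Here $\mu\ge0$ is the hardening parameter, and $\mu=0$ is perfect plasticity.

\subsection*{Balanced Viscosity solutions}
Crismale and Lazzaroni \cite{CL} took $\mu=0$ and added a viscosity $\varepsilon$ to the damage flow rule only. Their limits as $\varepsilon\downarrow0$ are the $\BV_0$ solutions. Crismale and Rossi \cite{CR} also added a viscosity $\varepsilon\nu$ in $u$ and $p$, following the multi-rate theory of \cite{MRS14} (see also \cite{MR}). They obtained
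\begin{itemize}
\item[-] \emph{single-rate} $\BV_0^{\mu,\nu}$ solutions, as $\varepsilon\downarrow0$ with $\mu,\nu>0$ fixed;
\item[-] \emph{multi-rate} $\BV_0^{\mu,0}$ solutions, as $\varepsilon,\nu\downarrow0$ with $\mu>0$ fixed;
\item[-] $\BV_0^{0,0}$ solutions, as $\varepsilon,\nu,\mu\downarrow0$.
\end{itemize}
The later paper \cite{CLR24} concerns another regime, in which damage and plasticity are regularized at the same rate.

\subsection*{Our results}
We reprove the two main results of \cite{CLR}, in the setting of that paper.

(i) \emph{A non-degenerate $\BV_0^{0,0}$ solution is a $\BV_0$ solution after an initial phase in which time and damage are frozen} (Theorem \ref{thm:structure}, which is \cite[Theorem 4.1]{CLR}). The proof in \cite{CLR} first characterizes both notions by systems of differential inclusions. It then invokes uniqueness for a Cauchy problem, as in \cite[Proposition 5.5]{MRS14}. We read directly from the energy balance that, if the system left equilibrium at $s_1$, the elastic energy of $e(s)-e(s_1)$ could not increase. This is the classical computation behind uniqueness of the stress in plasticity, cf.\ \cite{DDM}.

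(ii) \emph{As $\mu,\nu\downarrow0$, both $\BV_0^{\mu,0}$ and $\BV_0^{\mu,\nu}$ solutions converge, along subsequences, to $\BV_0^{0,0}$ solutions} (Theorem \ref{thm:limit}, which contains \cite[Theorems 5.3 and 5.6]{CLR}). The proofs in \cite{CLR} separate the regimes $\sft'>0$ and $\sft'=0$. They use a lemma on monotone functions for the first and a semicontinuity theorem from \cite{MR} for the second, and they take the chain rule, the semicontinuity of the slopes, and the regularity of the limit from \cite[Section 7]{CR}. We replace the two slopes by constant lower bounds on a small interval. The dissipation then becomes a fixed convex functional of the velocity, and Jensen's inequality applies. The same lower bounds give the constraints on the limit curve and, together with (i), its regularity. The chain rule and the semicontinuity of the slopes are proved below in a few lines each.

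The ideas have precedents. Pairing a lower energy estimate with a chain rule is the usual scheme for limits of gradient systems \cite{SS,MRS09}. Localizing at Lebesgue points is the blow-up method of \cite{FM}. Local lower bounds on slopes are used to gain regularity in \cite[Section 7.1]{MRS16} and \cite[Section 7]{CR}. The cut-off in Lemma \ref{lem:Phi} comes from \cite[Section 3]{DDM}. Our contribution is the shorter route through these ideas.

\medskip\noindent\textbf{Plan of the paper.}
Section \ref{s:setup} lists the assumptions and the standard facts from plasticity that we use. Section \ref{s:notions} contains the definitions of solution and the chain rule. Results (i) and (ii) are proved in Sections \ref{s:structure} and \ref{s:limit}.

\section{Setup and preliminaries}\label{s:setup}

\begin{notation}
We write $\Ms$ and $\MD$ for the symmetric and the trace-free symmetric $n\times n$ matrices, $\xi_\rmD$ for the deviator of $\xi$, $\rmE(v)$ for the symmetric gradient, and $\rmn$ for the outer normal. The symbol $\|\cdot\|$ denotes the $L^2(\Omega)$ norm, and $\la\cdot,\cdot\ra$ the $L^2$ product or a duality pairing. Constants $C$ may change from line to line. We set $0\cdot\infty=0$.
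\end{notation}

\subsection{Assumptions and preliminary results}
The following framework is that of \cite[Section 2]{CLR}, and is in force throughout.

\subsubsection*{The reference configuration}
The set $\Omega\subset\R^n$, $n\in\{2,3\}$, is a bounded Lipschitz domain. Its boundary is the disjoint union of two relatively open sets $\GD\ne\emptyset$ and $\GN$ and of their common relative boundary $\Sigma$. The set $\Sigma$ is $\calH^{n-1}$-negligible and of class $C^2$, and $\partial\Omega$ is $C^2$ near $\Sigma$.

\subsubsection*{The constitutive functions}
The tensors $\bbC(z)$ and $\bbD(x)$ are symmetric, bounded, and uniformly positive definite on $\Ms$. Moreover $\bbD$ is continuous, $\bbC$ is $C^{1,1}$ on $[0,\infty)$, and $\bbC'\ge0$.

The closed convex sets $K(z)\subset\MD$ increase with $z\geq0$, lie between two fixed balls centered at $0$, and are Lipschitz in $z$ for the Hausdorff distance. Their support functions $H(z,\cdot)$ thus satisfy
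\begin{equation}\label{H}
\bar r|\xi|\le H(z,\xi)\le\bar R|\xi|,\qquad |H(z_1,\xi)-H(z_2,\xi)|\le C|z_1-z_2|\,|\xi|,
\end{equation}
with $\bar r>0$. We set $\mathrm R(\zeta)=\kappa|\zeta|$ for $\zeta\le0$ and $\mathrm R(\zeta)=\infty$ for $\zeta>0$, where $\kappa>0$.

We fix $\mathrm m>n/2$, so that $\Hm=\Hm(\Omega)$ embeds compactly in $C^0(\overline\Omega)$. The operator $\Am\colon\Hm\to(\Hm)^*$ is symmetric and nonnegative, and $\|z\|^2+\la\Am z,z\ra$ is the squared norm of $\Hm$. The function $W\colon[0,\infty)\to[0,\infty]$ is continuous, is $C^2$ on $(0,\infty)$, and blows up at $0$ in such a way that
\begin{equation}\label{W}
z\in\Hm,\quad z\geq0,\quad W(z)\in L^1(\Omega)\quad\Longrightarrow\quad z>0\ \text{ in }\overline\Omega .
\end{equation}
Property \eqref{W} belongs to the framework of \cite[Section 2.1]{CLR}, where it is needed to define the derivative of the energy in $z$.\footnote{It is attributed there to the condition $s^{2n}W(s)\to\infty$ as $s\downarrow0$. In general, if $\Hm\subset C^{0,\gamma}(\overline\Omega)$, then \eqref{W} follows from $s^{n/\gamma}W(s)\to\infty$, because $|x-x_0|^{-n}$ is not integrable. The exponent $2n$ corresponds to $\gamma=1/2$. We use the growth of $W$ only through \eqref{W}.}

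\subsubsection*{The loadings}
We take $f\in H^1(0,T;L^n(\Omega;\R^n))$, $g\in H^1(0,T;L^\infty(\GN;\R^n))$, and $w\in H^1(0,T;H^1(\R^n;\R^n))$, and set
\[
\la F(t),v\ra=\int_\Omega f(t)\cdot v\dd x+\int_{\GN}g(t)\cdot v\dd\calH^{n-1}\qquad\text{for }v\in\BD(\Omega).
\]
The safe-load condition provides $\rho(t)\in L^2(\Omega;\Ms)$ with $-\operatorname{div}\rho(t)=f(t)$ and $[\rho(t)\rmn]=g(t)$ on $\GN$, such that a ball of fixed radius around $\rho_\rmD(t,x)$ lies in $K(0)$. Since $K(0)$ is bounded, there is $\theta>0$ such that
\begin{equation}\label{safe}
\rho_\rmD(t)\in K(0)\quad\text{and}\quad(1+\theta)\rho_\rmD(t)\in K(0)\qquad\text{a.e.\ in }\Omega .
\end{equation}

\subsubsection*{The state spaces}
For a pair $\eta=(v,\pi)$ put $\epsilon(\eta)=\rmE(v)-\pi$ in $\Omega$. Define
\begin{align*}
\VH&=\{v\in H^1(\Omega;\R^n):v=0\text{ on }\GD\}\times L^2(\Omega;\MD),\\
\VP&=\{\eta\in\BD(\Omega)\times\Mb(\Omega\cup\GD;\MD):\\
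&\qquad\qquad\epsilon(\eta)\in L^2(\Omega;\Ms),\ \ \pi=-v\odot\rmn\,\calH^{n-1}\text{ on }\GD\}.
\end{align*}
By Korn's inequality, $\calD(\eta)=\big(\la\bbD\rmE(v),\rmE(v)\ra+\|\pi\|^2\big)^{1/2}$ is a Hilbert norm on $\VH$. We set $\calD=\infty$ on $\VP\setminus\VH$. The dissipation potentials are
\[
\calR(\zeta)=\int_\Omega\mathrm R(\zeta)\dd x,\qquad
\calH(z,\pi)=\int_{\Omega\cup\GD}H\Big(z,\frac{\mathrm d\pi}{\mathrm d|\pi|}\Big)\dd|\pi| .
\]
We write $\eta_j\weaksto\eta$ if both components converge weakly$^*$ and $\epsilon(\eta_j)$ is bounded in $L^2$. Then $v_j\weakto v$ in $L^{n/(n-1)}$. By weak compactness in $\VH$, the functional $\calD$ is lower semicontinuous for this convergence.

\subsubsection*{Standard facts}
We use the following four results. None of them involves $\BV$ solutions.
\begin{itemize}
\item[(F1)] \emph{Closure} \cite[Lemma 2.1]{DDM}. If $\eta_j\in\VP$ and $\eta_j\weaksto\eta$, then $\eta\in\VP$ and $\epsilon(\eta_j)\weakto\epsilon(\eta)$ in $L^2$.
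\item[(F2)] \emph{Derivatives} \cite[Theorem 7.1]{DDM}. The difference quotients of an absolutely continuous curve in the dual of a separable space converge weakly$^*$ at almost every point, and their norms converge to the norm of the derivative. For a curve in $\BD(\Omega)$ they therefore converge strictly, so their traces converge in $L^1(\partial\Omega)$ \cite{Bab,Temam}.
\item[(F3)] \emph{Reshetnyak's theorem} \cite[Theorem 2.38]{AFP}. If $z,\psi\in C^0(\overline\Omega)$ are nonnegative, then $\pi\mapsto\int\psi\,H(z,\frac{\mathrm d\pi}{\mathrm d|\pi|})\dd|\pi|$ is sequentially weakly$^*$ lower semicontinuous on $\Mb(\Omega\cup\GD;\MD)$.
\item[(F4)] \emph{Stress-strain duality} \cite{KT}, \cite[Proposition 3.9 and Section 6]{FG}. Let $0\le z\in C^0(\overline\Omega)$. Let $\tau\in L^2(\Omega;\Ms)$ satisfy $\tau_\rmD\in K(z)$ a.e., $\operatorname{div}\tau\in L^n$, and $[\tau\rmn]\in L^\infty(\GN)$. Then $\tau\in L^r$ for all $r<\infty$. For each $\eta=(v,\pi)\in\VP$ there is a bounded measure $[\tau_\rmD:\pi]\le H(z,\frac{\mathrm d\pi}{\mathrm d|\pi|})|\pi|$ on $\Omega\cup\GD$ such that
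\begin{align}
[\tau_\rmD:\pi](\Omega\cup\GD)&=-\la\tau,\epsilon(\eta)\ra-\la\operatorname{div}\tau,v\ra+\int_{\GN}[\tau\rmn]\cdot v\dd\calH^{n-1},\label{mass}\\
\int\psi\dd[\tau_\rmD:\pi]&=-\la\psi\tau,\epsilon(\eta)\ra-\la\psi\operatorname{div}\tau,v\ra-\la\tau,v\odot\nabla\psi\ra\label{local}
\end{align}
for all $\psi\in C_c^\infty(\R^n\setminus\overline{\GN})$.
\end{itemize}

Because of the boundary term, $F(t)$ need not be weakly$^*$ continuous on $\BD(\Omega)$. We therefore keep it together with the plastic dissipation, and set
\[
\Phi(t,z;\eta)=\calH(z,\pi)-\la F(t),v\ra .
\]

\begin{lemma}\label{lem:Phi}
If $\eta_j\weaksto\eta$ in $\VP$, then $\Phi(t,z;\eta)\le\liminf_j\Phi(t,z;\eta_j)$.
\end{lemma}

\begin{proof}
By \eqref{safe} and (F4), the measure $m_\eta=H(z,\frac{\mathrm d\pi}{\mathrm d|\pi|})|\pi|-[\rho_\rmD(t):\pi]$ is nonnegative and has mass $\Phi(t,z;\eta)+\la\rho(t),\epsilon(\eta)\ra$. For $0\le\psi\le1$ as in \eqref{local}, that formula and (F3) give
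\[
\int\psi\dd m_\eta\le\liminf_j\int\psi\dd m_{\eta_j}\le\liminf_j\Phi(t,z;\eta_j)+\la\rho(t),\epsilon(\eta)\ra .
\]
Let $\psi\uparrow1$ on $\Omega\cup\GD$.
\end{proof}

\subsection{Energetics}
A state is a triple $q=(u,z,p)$ with $z\in\Hm$, $z>0$ in $\overline\Omega$, and $y=(u,p)$ in $\VH$ if $\mu>0$, in $\VP$ if $\mu=0$. Terms multiplied by $\mu$ are omitted when $\mu=0$. Put $e=\epsilon(y)+\rmE(w(t))$, $\sigma=\bbC(z)e$, and $\calQ(z,e)=\frac12\la\sigma,e\ra$. The stored and the total energy are
\begin{align*}
\calI_\mu(t,q)&=\calQ(z,e)+\int_\Omega W(z)\dd x+\tfrac12\la\Am z,z\ra+\tfrac\mu2\|p\|^2,\\
\calE_\mu(t,q)&=\calI_\mu(t,q)-\la F(t),u+w(t)\ra .
\end{align*}
The derivative $\rmD_z\calE=\Am z+W'(z)+\frac12\bbC'(z)e:e\in(\Hm)^*$ does not depend on $\mu$.

\section{The notions of Balanced Viscosity solution}\label{s:notions}

\subsection{Preliminary definitions}
At a given $(t,q)$, consider the convex, positively $1$-homogeneous functionals
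\[
N(\zeta)=\la\rmD_z\calE,\zeta\ra+\calR(\zeta),\qquad
L_\mu(\eta)=\la\sigma,\epsilon(\eta)\ra+\mu\la p,\pi\ra+\Phi(t,z;\eta),
\]
and the two \emph{slopes}
\begin{equation}\label{slopes}
\calA(t,q)=\sup_{\zeta\in\Hm,\ \|\zeta\|\le1}\big({-}N(\zeta)\big)\in[0,\infty],\qquad
\calB_\mu(t,q)=\sup_{\calD(\eta)\le1}\big({-}L_\mu(\eta)\big)\in[0,\infty).
\end{equation}
In the notation of \cite{CLR}, $\calA=\widetilde d_{L^2}(-\rmD_z\calE,\partial\calR(0))$, $\calB_\mu=\calD^{*,\mu}$, and $\calB_0=\calD^*$. Indeed, by the sum rule for subdifferentials, $\chi$ is within $L^2$-distance $c$ of $\partial\calR(0)$ if and only if $\la\chi,\zeta\ra\le\calR(\zeta)+c\|\zeta\|$ for all $\zeta$. The same holds for $\calH(z,\cdot)$. Finally, $\calB_\mu$ is the Euclidean norm of the pair of suprema taken separately over $v$ and over $\pi$.

\begin{lemma}\label{lem:slopes}
\textup{(a)} For $\mu=0$, all $\zeta\in\Hm$, and all $\eta\in\VP$,
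\[
N(\zeta)+\calA\,\|\zeta\|\ge0,\qquad L_0(\eta)+\calB_0\,\calD(\eta)\ge0 .
\]
\textup{(b)} Let $q_j$ be states for $\mu_j\geq0$, and $q$ a state for $\mu=0$. If $t_j\to t$, $z_j\weakto z$ in $\Hm$, $e_j\weakto e$ in $L^2$, and $\mu_jp_j\to0$ in $L^2$, then
\[
\calA(t,q)\le\liminf_j\calA(t_j,q_j),\qquad\calB_0(t,q)\le\liminf_j\calB_{\mu_j}(t_j,q_j).
\]
\end{lemma}

\begin{proof}
(a) This is immediate from \eqref{slopes}, except when $\calB_0=0$ and $\eta\notin\VH$. If $\calB_0=0$, then $L_0\ge0$ on $\VH$. Testing with $(\pm v,0)$ gives $-\operatorname{div}\sigma=f(t)$ and $[\sigma\rmn]=g(t)$ on $\GN$. Testing with $(0,\pi)$ gives $\sigma_\rmD\in K(z)$ a.e. Hence $L_0(\eta)=\calH(z,\pi)-[\sigma_\rmD:\pi](\Omega\cup\GD)\ge0$ on $\VP$, by (F4).

(b) It suffices to consider each test function in \eqref{slopes} separately. Since $z_j\to z$ uniformly, the values $L_{\mu_j}(\eta)$ converge for $\eta\in\VH$. For $\calA$ only $\zeta\le0$ matters. Then all terms of $-N(\zeta)$ converge except $\frac12\int|\zeta|\,\bbC'(z_j)e_j:e_j\dd x$, which is lower semicontinuous because $\bbC'\ge0$.
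\end{proof}

\subsection{$\BV$ solutions}
A \emph{parameterized curve} is a map $(\sft,\sfq)=(\sft,\sfu,\sfz,\sfp)$ from $[0,S]$ to times and states, with $\sft$ nondecreasing. We require $\sft$, $\sfz$, $\sfy=(\sfu,\sfp)$, and the elastic strain $\sfe$ to be absolutely continuous with values in $[0,T]$, $\Hm$, $\BD\times\Mb$, and $L^2$, respectively. If $\mu>0$, we require $\sfy$ to be absolutely continuous in $\VH$. By (F1) and (F2), $\sfy'(s)\in\VP$ for a.a.\ $s$. Along a curve we write
\[
a=\calA(\sft,\sfq),\quad b=\calB_\mu(\sft,\sfq),\quad I=\calI_\mu(\sft,\sfq),\quad\sigma=\bbC(\sfz)\sfe,\quad\sfw=\rmE(w(\sft)).
\]
The \emph{reduced contact potentials} of \cite{CLR} take the following values under the stated conditions, and are $+\infty$ otherwise:
\begin{align*}
\Mred^{\mu,\nu}&=\big(\|\sfz'\|^2+\nu\calD(\sfy')^2\big)^{1/2}\big(a^2+b^2/\nu\big)^{1/2}&&\text{if }\sft'a=\sft'b=0&&(\mu,\nu>0),\\
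\Mred^{\mu,0}&=a\|\sfz'\|+b\,\calD(\sfy')&&\text{if }\sft'a=\sft'b=b\|\sfz'\|=0&&(\mu\ge0),\\
\Mred^{\mathrm{CL}}&=a\|\sfz'\|&&\text{if }\sft'a=b=0,\ a<\infty&&(\mu=0).
\end{align*}
Given one of them, the \emph{energy-dissipation balance} states that for all $s\in[0,S]$
\begin{equation}\label{EDB}
\begin{aligned}
\calE_\mu(\sft(s),\sfq(s))&+\int_0^s\big(\calR(\sfz')+\calH(\sfz,\sfp')+\Mred\big)\dd r\\
&=\calE_\mu(\sft(0),\sfq(0))+\int_0^s\partial_t\calE_\mu(\sft,\sfq)\,\sft'\dd r .
\end{aligned}
\end{equation}

\begin{definition}
A parameterized curve is
\begin{itemize}
\item[-] a \emph{$\BV_0^{\mu,\nu}$ solution}, for $\mu>0$ and $\nu\ge0$, if \eqref{EDB} holds with $\Mred^{\mu,\nu}$;
\item[-] a \emph{$\BV_0^{0,0}$ solution} if \eqref{EDB} holds with $\Mred^{0,0}$ and the curve is \emph{enhanced admissible}: on each component of $\{s\in(0,S):b(s)>0\}$, the function $\sft$ is constant and $\sfy$ is locally absolutely continuous in $H^1\times L^2$;
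\item[-] a \emph{$\BV_0$ solution} if \eqref{EDB} holds with $\Mred^{\mathrm{CL}}$ and $\sft$ is constant on each component of $\{s\in(0,S):a(s)>0\}$.
\end{itemize}
It is \emph{non-degenerate} if $(\sft',\sfq')\ne0$ a.e.
\end{definition}

\subsection{The chain rule}
We subtract the power of the applied forces from the dissipation rate, and set
\[
\ell=\calR(\sfz')+\Phi(\sft,\sfz;\sfy')+\Mred .
\]

\begin{lemma}\label{lem:chain}
Along a parameterized curve, $I$ is absolutely continuous and, a.e.,
\begin{equation}\label{power}
I'+\ell-\la\sigma,\sfw'\ra=N(\sfz')+L_\mu(\sfy')+\Mred .
\end{equation}
The balance \eqref{EDB} holds if and only if this quantity vanishes a.e. For $\Mred^{0,0}$ the quantity is nonnegative, and where it vanishes we have
\begin{equation}\label{contact}
L_0(\sfy')+b\,\calD(\sfy')=0 .
\end{equation}
\end{lemma}

\begin{proof}
By continuity, $\sfz$ ranges in a compact subset of $(0,\infty)$. So $I$ is absolutely continuous and
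\begin{equation}\label{Iprime}
I'=\la\sigma,\sfe'\ra+\la\rmD_z\calE,\sfz'\ra+\mu\la\sfp,\sfp'\ra .
\end{equation}
Since $\sfe'-\sfw'=\epsilon(\sfy')$, this is \eqref{power}. By (F2) the product rule applies to $\la F(\sft),\sfu+w(\sft)\ra$, and gives
\[
\tfrac{\mathrm d}{\mathrm ds}\calE_\mu(\sft,\sfq)-\partial_t\calE_\mu(\sft,\sfq)\,\sft'=I'-\la F(\sft),\sfu'\ra-\la\sigma,\sfw'\ra .
\]
Thus \eqref{EDB} is the integrated form of $I'+\ell-\la\sigma,\sfw'\ra=0$. Where $\Mred^{0,0}$ is finite, the right-hand side of \eqref{power} is the sum of the two nonnegative expressions in Lemma \ref{lem:slopes}(a).
\end{proof}

\section{The characterization of $\BV_0^{0,0}$ solutions}\label{s:structure}

\begin{theorem}\label{thm:structure}
Let $(\sft,\sfq)$ be a non-degenerate $\BV_0^{0,0}$ solution. Then the set $\mathfrak S=\{s\in[0,S]:b(s)=0\}$ is empty or equals $[s_*,S]$ for some $s_*\in[0,S]$.
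\begin{itemize}
\item[(a)] If $\mathfrak S\ne[0,S]$, then $b(0)>0$, and $\sft\equiv\sft(0)$, $\sfz\equiv\sfz(0)$ on $[0,S]\setminus\mathfrak S$. There is a measurable $\lambda$ with values in $(0,1]$ such that, a.e.\ on this interval,
\begin{equation}\label{layer}
\begin{aligned}
&\lambda\la\bbD\rmE(\sfu'),\rmE(v)\ra+(1-\lambda)\la\sigma,\rmE(v)\ra=(1-\lambda)\la F(\sft),v\ra&&\text{for all }(v,0)\in\VH,\\
&(1-\lambda)\,\partial_\pi H(\sfz(0),\sfp')+\lambda\sfp'\ni(1-\lambda)\sigma_\rmD&&\text{a.e.\ in }\Omega .
\end{aligned}
\end{equation}
\item[(b)] If $\mathfrak S=[s_*,S]$ with $s_*<S$, then $(\sft,\sfq)$ is a $\BV_0$ solution on $[s_*,S]$.
\end{itemize}
\end{theorem}

\begin{proof}
We write $L^s$ for the functional $L_0$ at $(\sft(s),\sfq(s))$. Since $\Mred^{0,0}$ is finite a.e.,
\begin{equation}\label{frozen}
\sft'=0,\qquad\sfz'=0,\qquad\sfy'\in\VH\qquad\text{a.e.\ in }\{b>0\}.
\end{equation}

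\noindent\textbf{Step 1: equilibrium is never left.}
This step uses only the balance \eqref{EDB}, and neither enhanced admissibility nor non-degeneracy. By Lemma \ref{lem:slopes}(b), $\mathfrak S$ is closed. If it is not of the stated form, there are $s_1<s_2$ with $b(s_1)=0$ and $b>0$ on $(s_1,s_2]$. By \eqref{frozen}, $\sft$ and $\sfz$ are constant on $[s_1,s_2]$, so $\epsilon(\sfy')=\sfe'$ there. For a.a.\ $s\in(s_1,s_2)$ we have $L^s(\sfy'(s))\le0$ by \eqref{contact}, and $L^{s_1}(\sfy'(s))\ge0$ because $b(s_1)=0$. Subtracting,
\[
\frac{\mathrm d}{\mathrm ds}\calQ\big(\sfz(s_1),\sfe(s)-\sfe(s_1)\big)=\la\sigma(s)-\sigma(s_1),\sfe'(s)\ra=L^s(\sfy'(s))-L^{s_1}(\sfy'(s))\le0 .
\]
Hence $\sfe(s_2)=\sfe(s_1)$. As $\calB_0$ depends only on $(t,z,e)$, we get $b(s_2)=b(s_1)=0$, a contradiction.

\smallskip\noindent\textbf{Step 2: proof of (a).}
In view of Step 1 and \eqref{frozen}, only \eqref{layer} remains. Set $\lambda=b/(b+\calD(\sfy'))$. Where $\sfy'=0$ we have $\lambda=1$, and \eqref{layer} is trivial. Elsewhere, by \eqref{contact} and Lemma \ref{lem:slopes}(a), $\sfy'(s)$ minimizes $L^s+b(s)\calD$ on $\VH$, and the Hilbert norm $\calD$ is differentiable at $\sfy'(s)$. The optimality condition, multiplied by $1-\lambda$, is \eqref{layer}.

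\smallskip\noindent\textbf{Step 3: proof of (b).}
Since $\sft'a=0$ a.e., $\sft$ is constant on the components of $\{a>0\}$. On $\mathfrak S$, the potentials $\Mred^{0,0}$ and $\Mred^{\mathrm{CL}}$ agree except where $\sft'=0$, $\sfz'=0$, and $a=\infty$. So it suffices to show that $Z=\{s\in(s_*,S):\sft'(s)=0,\ \sfz'(s)=0\}$ is negligible.

At a.a.\ $s\in Z$, both $F(\sft)$ and $\sfw$ have zero derivative, and so $\epsilon(\sfy'(s))=\sfe'(s)$. The function $r\mapsto L^r(\sfy'(s))$ is nonnegative on $\mathfrak S$ by Lemma \ref{lem:slopes}(a), and vanishes at $r=s$ by \eqref{contact}. By \eqref{H} its derivative at $s$ exists and equals $\la\bbC(\sfz(s))\sfe'(s),\sfe'(s)\ra$. Hence $\sfe'(s)=0$, and \eqref{contact} becomes $\calH(\sfz,\sfp')=\la F(\sft),\sfu'\ra$. On the other hand, \eqref{mass} with $\tau=(1+\theta)\rho(\sft(s))$ gives $(1+\theta)\la F(\sft),\sfu'\ra\le\calH(\sfz,\sfp')$. Therefore $\sfp'(s)=0$. Then $\sfu'(s)$ is a rigid motion that vanishes on $\GD$, so $\sfu'(s)=0$. Thus $(\sft',\sfq')=0$ a.e.\ in $Z$, and $Z$ is negligible by non-degeneracy.
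\end{proof}

\section{The vanishing-hardening limit}\label{s:limit}

Fix an initial state $q_0=(u_0,z_0,p_0)$ with $(u_0,p_0)\in\VH$. The choice $\nu_k=0$ in the next theorem gives \cite[Theorem 5.3]{CLR}, and $\nu_k>0$ gives \cite[Theorem 5.6]{CLR}. The hypothesis \eqref{bound} is part of the bound assumed in those theorems.

\begin{theorem}\label{thm:limit}
Let $\mu_k>0$ and $\nu_k\ge0$ tend to $0$. Let $(\sft_k,\sfq_k)$ be $\BV_0^{\mu_k,\nu_k}$ solutions on $[0,S]$ with $\sfq_k(0)=q_0$ such that, a.e.\ in $(0,S)$,
\begin{equation}\label{bound}
\sft_k'+\|\sfu_k'\|_{W^{1,1}}+\|\sfz_k'\|_{\Hm}+\|\sfp_k'\|_{L^1}+\sqrt{\mu_k}\,\|\sfp_k'\|+\|\sfe_k'\|\le C .
\end{equation}
Then there are a subsequence and a parameterized curve $(\sft,\sfq)$ such that
\begin{enumerate}
\item for every $s\in[0,S]$,
\begin{gather*}
\sft_k(s)\to\sft(s),\qquad\sfu_k(s)\weaksto\sfu(s)\text{ in }\BD(\Omega),\qquad\sfz_k(s)\weakto\sfz(s)\text{ in }\Hm,\\
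\sfe_k(s)\weakto\sfe(s)\text{ in }L^2,\qquad\sfp_k(s)\weaksto\sfp(s)\text{ in }\Mb(\Omega\cup\GD;\MD);
\end{gather*}
\item $\sft'+\|\sfu'\|_{\BD}+\|\sfz'\|_{\Hm}+\|\sfp'\|_{\Mb}+\|\sfe'\|+b\,\calD(\sfy')\le\overline C$ a.e., for a constant $\overline C$;
\item $(\sft,\sfq)$ is a $\BV_0^{0,0}$ solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Quantities with index $k$ refer to the $k$-th solution, and $M_k$ is its reduced potential. By Lemma \ref{lem:chain},
\begin{equation}\label{balk}
I_k'+\ell_k=\la\sigma_k,\sfw_k'\ra\qquad\text{a.e.}
\end{equation}

\noindent\textbf{Step 1: compactness.}
By \eqref{bound}, the Ascoli--Arzel\`a theorem, and (F1), a subsequence converges as in (1) to a Lipschitz curve with $\sfy(s)\in\VP$. As the curves are equi-Lipschitz, the convergences persist when the $k$-th curve is evaluated at $s_k\to s$. In particular $\sfz_k\to\sfz$ uniformly on $[0,S]\times\overline\Omega$. Also $\sqrt{\mu_k}\,\|\sfp_k\|\le C$, so $\mu_k\sfp_k\to0$ in $L^2$ uniformly in $s$.

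Since $\ell_k\ge-C$ and $\int_0^S\|\sfw_k'\|\dd s\le\int_0^T\|\rmE(\dot w)\|\dd t$, identity \eqref{balk} gives $I_k\le C$. By Fatou's lemma and \eqref{W}, $\sfz$ is positive on the compact set $[0,S]\times\overline\Omega$. So $\sfz_k\ge c>0$ for large $k$, and \eqref{Iprime} gives $|I_k'|\le C$. Almost everywhere, either $\sft_k'>0$ and $M_k=0$, or $\sfw_k'=0$ and $\ell_k=-I_k'$. In both cases $|\ell_k|+M_k\le C$. Along a further subsequence, $\ell_k\weaksto\ell_\infty$ in $L^\infty(0,S)$.

The stresses $\sigma_k$ are equi-Lipschitz in $L^2$ and converge weakly to $\sigma$ at every $s$. Hence $\sigma_k'\weakto\sigma'$ in $L^2(0,S;L^2)$. Since $\sfw_k\to\sfw$ uniformly in $L^2$, an integration by parts shows that $\int_0^S\la\sigma_k,\sfw_k'\ra\dd s\to\int_0^S\la\sigma,\sfw'\ra\dd s$. Moreover $I_k(0)\to I(0)$ and $I(S)\le\liminf_kI_k(S)$. Integrating \eqref{balk}, we obtain
\begin{equation}\label{upper}
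\int_0^S\big(I'+\ell_\infty-\la\sigma,\sfw'\ra\big)\dd s\le0 .
\end{equation}

\noindent\textbf{Step 2: freezing the slopes.}
For both $\nu_k=0$ and $\nu_k>0$, the definition of $M_k$ and the Cauchy--Schwarz inequality give, a.e.,
\begin{equation}\label{three}
\sft_k'(a_k+b_k)=0,\qquad a_k\|\sfz_k'\|+b_k\calD(\sfy_k')\le M_k\le C,\qquad b_k\|\sfz_k'\|\le C\sqrt{\nu_k}.
\end{equation}
Fix $s\in[0,S]$ and numbers $\alpha\in\{0\}\cup[0,a(s))$ and $\beta\in\{0\}\cup[0,b(s))$. By Lemma \ref{lem:slopes}(b), applied along arbitrary sequences $s_k\to s$, there is a relatively open interval $U\ni s$ in $[0,S]$ such that
\begin{equation}\label{U}
a_k\ge\alpha\quad\text{and}\quad b_k\ge\beta\qquad\text{on $U$, for all large $k$.}
\end{equation}
Insert this in \eqref{three}, integrate, and let $k\to\infty$. If $\alpha+\beta>0$, we find that $\sft$ is constant on $U$. If $\beta>0$, we find that $\sfz$ is constant on $U$ and
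\begin{equation}\label{lip}
\calD\big(\sfy(r_2)-\sfy(r_1)\big)\le C\beta^{-1}|r_2-r_1|\qquad\text{for }r_1,r_2\in U .
\end{equation}
In particular $\sft'a=\sft'b=b\|\sfz'\|=0$ a.e., so that $\Mred^{0,0}=a\|\sfz'\|+b\,\calD(\sfy')$ along the limit curve.

\smallskip\noindent\textbf{Step 3: the energy-dissipation balance.}
Let $s\in(0,S)$ be a Lebesgue point of $\ell_\infty$ at which the limit curve, $\sfe$, and $\sfw$ are differentiable. With $\alpha$, $\beta$, $U$ as above, define
\[
\Psi(\zeta,\eta)=\calR(\zeta)+\alpha\|\zeta\|+\Phi(\sft(s),\sfz(s);\eta)+\beta\calD(\eta).
\]
This functional is convex. By Lemma \ref{lem:Phi}, it is lower semicontinuous when $\zeta_j\weakto\zeta$ in $\Hm$ and $\eta_j\weaksto\eta$. Let $[s,s+\delta]\subset U$. By \eqref{three}, \eqref{U}, \eqref{H}, and \eqref{bound}, we have $\Psi(\sfz_k',\sfy_k')\le\ell_k+C\omega_{k,\delta}$ a.e.\ in $(s,s+\delta)$ for large $k$, where
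\[
\omega_{k,\delta}=\max_{s\le r\le s+\delta}\Big(\|\sfz_k(r)-\sfz(s)\|_{L^\infty}+\|F(\sft_k(r))-F(\sft(s))\|_{\BD^*}\Big).
\]
Jensen's inequality in the Hilbert space $\Hm\times\VH$ gives
\[
\Psi\Big(\frac{\sfz_k(s+\delta)-\sfz_k(s)}\delta,\frac{\sfy_k(s+\delta)-\sfy_k(s)}\delta\Big)\le\frac1\delta\int_s^{s+\delta}\ell_k\dd r+C\omega_{k,\delta}.
\]
Let $k\to\infty$ and then $\delta\downarrow0$. In this iterated limit $\omega_{k,\delta}\to0$, so $\Psi(\sfz'(s),\sfy'(s))\le\ell_\infty(s)$. The supremum over $\alpha$ and $\beta$ yields $\ell(s)\le\ell_\infty(s)$. Together with Lemma \ref{lem:chain}, this shows that
\[
0\le I'+\ell-\la\sigma,\sfw'\ra\le I'+\ell_\infty-\la\sigma,\sfw'\ra\qquad\text{a.e.}
\]
By \eqref{upper}, both inequalities are equalities a.e. Thus $\ell=\ell_\infty$, and \eqref{EDB} holds with $\Mred^{0,0}$. Item (2) follows from the Lipschitz bounds and from $b\,\calD(\sfy')\le\ell_\infty+\la F(\sft),\sfu'\ra$.

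\smallskip\noindent\textbf{Step 4: enhanced admissibility.}
Let $b(s)>0$. Step 1 of the proof of Theorem \ref{thm:structure} applies to the limit curve, and gives $b>0$ on $[0,s]$. Cover $[0,s]$ by finitely many intervals $U$ from Step 2, each with $\beta>0$. On each of them $\sft$ is constant and \eqref{lip} holds. Since $\sfy(0)=(u_0,p_0)\in\VH$, the curve $\sfy$ takes values in $\VH$ on $[0,s]$ and is Lipschitz there. This proves (3).
\end{proof}

\end{document}
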